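\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathbb I}
\newcommand{\Om}{\Omega}
\newcommand{\T}{{\mathsf T}}
\newcommand{\HH}{\mathcal H}
\newcommand{\gB}{g_{\rm B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Gaussian Monotone Metrics and Bures Uniqueness\\ Beyond the Petz Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all metrics on faithful centered bosonic Gaussian states that
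contract under Gaussian channels.  They correspond bijectively to the
positive, symmetric, even functions on \((-1,1)^2\) that are operator concave
in each variable.  No continuity is assumed, and real analyticity follows.
The class is much larger than the Petz family, even after the Fisher
information of thermal states has been prescribed.  Within it, Bures is the
only metric whose one-mode squeezing coefficient has the Fisher--Rao limit at
high noise and the Fubini--Study limit at the vacuum.  This statement has a
sharp stability bound, and it yields the Killing correction of the Bures
cometric without assuming either the Petz form or state independence.  We
also find all monotone metrics with a state-independent correction, and we
parametrize the thermally normalized metrics by a Schur complement.  The
same kernels classify the monotone metrics of fermionic Gaussian states.
\end{abstract}

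\section{Introduction}

Information metrics are selected by data processing.  On probability vectors,
Chentsov's theorem leaves only the Fisher metric, up to scale
\cite{Chentsov1982}.  On density matrices, Petz's theorem leaves one metric
for each symmetric operator-monotone function \cite{Petz1996,PetzSudar1996}.
Bosonic Gaussian states have their own processing maps, the Gaussian channels
\cite{Weedbrook2012}.  Neither theorem says which metrics these channels
allow, because both test a metric on states and maps that are not Gaussian.

The Bures metric of Gaussian states is known explicitly
\cite{Monras2013,Safranek2019,HuangWilde2026}.  Kerskens
\cite{Kerskens2026a} observed that its cometric is a Fisher cometric plus a
multiple of the Killing form of the symplectic algebra.  He proved that no
other normalized symmetric Petz metric has a state-independent invariant
correction, and he confined the claim to that family.  The result thus has
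two inputs: the metric comes from the theory of all quantum channels, and the
form of its correction is prescribed.  We ask what remains when both inputs
are replaced by Gaussian data processing.

The answer is a Gaussian counterpart of Petz's theorem
(Theorem~\ref{thm:classification}).  In a Williamson frame with symplectic
eigenvalues \(\nu_k=\hbar x_k/2\), the cometric of a Gaussian-monotone metric
has weights
\[
 2\hbar^2x_kx_\ell\,h(1/x_k,\pm1/x_\ell),
\]
where \(h\) is positive, symmetric, even, and operator concave in each
variable.  Every such \(h\) occurs.  Fisher--Rao is \(h=1\) and Bures is
\(h=1-uv\).

The classification has three consequences.  First, it locates the Petz
family as the kernels with one extra symmetry, and it produces an
infinite-dimensional family of metrics outside it.  Second, it characterizes
Bures by two numbers, the limits of one squeezing coefficient at infinite and
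at zero temperature (Theorem~\ref{thm:endpoints}).  The Killing identity, in
every number of modes, then becomes a conclusion.  Third, it describes all
metrics that give the correct Fisher information on thermal states.  Among
these, agreement with Bures on a single noncommuting tangent at a single
state forces agreement everywhere (Corollary~\ref{cor:rigidity}).

Section~\ref{sec:classification} proves the classification, and
Section~\ref{sec:petz} compares it with the Petz family.
Section~\ref{sec:uniqueness} contains the uniqueness theorems and
Section~\ref{sec:schur} the Schur parametrization.
Section~\ref{sec:metrology} applies the larger class to Gaussian
measurements.  Section~\ref{sec:scope} treats first moments and fermions and
states the limits of the results.  Appendix~\ref{app:fixed} proves uniqueness
at any fixed number of modes.

\paragraph*{Relation to earlier work.}
Kim \emph{et al.}\ \cite{Kim2023} computed the restriction of every Petz
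metric to multimode Gaussian states.  The Fisher--Rao metric of the Wigner
function is another familiar geometry on these states \cite{DiGiulio2020}.
These works supply examples; we know of no earlier converse.  The
Williamson-frame sectors used below are those of
\cite{Kim2023,Chatterjee2026,Kerskens2026a}.  Our method borrows the
direct-sum testing of Petz \cite{Petz1996}.  Yamagata \cite{Yamagata2020}
characterized metrics on density matrices that are monotone under a different
class of maps, and Hiai and Petz \cite{HiaiPetz2009} studied metrics on
positive matrices defined by two-variable kernels.  The one-variable
Lemma~\ref{lem:onevariable} is classical in substance
\cite{Donoghue1967,KuboAndo1980,BrownUchiyama2017}.  We include its proof
because we need it on a punctured interval.

\section{Gaussian covariance geometry and monotone kernels}
\label{sec:classification}

We use the normalizations of \cite{Kerskens2026a}.  Let
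\(J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\) and
\(\Om=\bigoplus_{k=1}^NJ\).  Faithful centered \(N\)-mode Gaussian states are
labeled by
\begin{equation}
 \mathcal M_N=\Bigl\{\Sigma\in\Sym(2N):\Sigma+\tfrac{i\hbar}{2}\Om>0\Bigr\}.
\end{equation}
Their symplectic eigenvalues \(\nu_k\) satisfy \(x_k=2\nu_k/\hbar>1\).
Tangents \(X\) and covectors \(P\) are real symmetric matrices, paired by
\(\Tr(PX)\).  We write \(g(X)\) for \(g(X,X)\) and \(g^*\) for the dual form.
The Bures metric is one quarter of the SLD Fisher information \(F_Q\).  Its
cometric is
\begin{equation}
 \gB^*=\mathcal F^*+2\hbar^2\tau,\qquad
 \mathcal F^*_\Sigma(P)=8\Tr(P\Sigma P\Sigma),\qquad
 \tau(P)=\Tr(\Om P\Om P).
 \label{eq:killing}
\end{equation}
Here \(\mathcal F^*\) is dual to one quarter of the Fisher--Rao metric, and
\(\tau\) is a multiple of the Killing form evaluated on \(\Om P\).

A Gaussian channel from \(N\) to \(N'\) modes acts by
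\begin{equation}
 \Sigma\longmapsto\Sigma'=T\Sigma T^\T+Y,\qquad
 Y+\tfrac{i\hbar}{2}\bigl(\Om'-T\Om T^\T\bigr)\geq0,
 \label{eq:channel}
\end{equation}
with \(T\) real and \(Y\) real symmetric \cite{Weedbrook2012}.  A
\emph{Gaussian-monotone metric} assigns an inner product \(g_\Sigma\) on
\(\Sym(2N)\) to every \(N\geq1\) and \(\Sigma\in\mathcal M_N\), in such a way
that
\begin{equation}
 g_{\Sigma'}(TXT^\T)\leq g_\Sigma(X)
 \label{eq:monotone}
\end{equation}
for every Gaussian channel with faithful output \(\Sigma'\).  We assume no
regularity in \(\Sigma\).

\subsection{Whitening and the one-variable condition}

Put \(I=(-1,1)\), \(\sigma=iJ\), and
\begin{equation}
 U_\Sigma=\tfrac{i\hbar}{2}\Sigma^{-1/2}\Om\Sigma^{-1/2},\qquad
 \hat X=\Sigma^{-1/2}X\Sigma^{-1/2},\qquad
 \check P=\Sigma^{1/2}P\Sigma^{1/2}.
\end{equation}
The eigenvalues of \(U_\Sigma\) are \(\pm u_k\), where \(u_k=1/x_k\).  Call a
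matrix \emph{admissible} if it is Hermitian and purely imaginary, with
spectrum in \(I\setminus\{0\}\).  Every admissible matrix is orthogonally
conjugate to some \(\bigoplus_ku_k\sigma\) with \(u_k>0\), which is
\(U_\Sigma\) for \(\Sigma=\bigoplus_k\nu_k\Id_2\).  An \emph{arrow}
\(K:U\to U'\) is a real matrix such that
\begin{equation}
 K(\Id\pm U)K^\T\leq\Id\pm U'.
 \label{eq:arrow}
\end{equation}
The two inequalities are complex conjugates of each other.

\begin{lemma}[Whitening]
\label{lem:whitening}
The rule \(\gamma_{OU_\Sigma O^\T}(O\hat XO^\T)=8g_\Sigma(X)\), with \(O\)
orthogonal, identifies Gaussian-monotone metrics with families of
positive-definite quadratic forms \(\gamma_U\), indexed by admissible \(U\),
such that \(\gamma_{U'}(KXK^\T)\leq\gamma_U(X)\) for every arrow
\(K:U\to U'\).
\end{lemma}

\begin{proof}
Fix \(\Sigma\), \(\Sigma'\), and \(T\).  Then \(Y=\Sigma'-T\Sigma T^\T\), and
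the constraint in Eq.~\eqref{eq:channel} becomes
\(T(\Sigma+\frac{i\hbar}2\Om)T^\T\leq\Sigma'+\frac{i\hbar}2\Om'\).  This says
that \(K=\Sigma'^{-1/2}T\Sigma^{1/2}\) is an arrow
\(U_\Sigma\to U_{\Sigma'}\).  The whitened tangent transforms as
\(\hat X\mapsto K\hat XK^\T\).  An orthogonal matrix that conjugates
\(U_\Sigma\) to \(U_{\Sigma'}\) is an arrow whose inverse is an arrow.  It is
therefore an isometry, so the rule is consistent.
\end{proof}

For positive-definite \(G\) and \(G'\) we shall use
\begin{equation}
 CGC^\dagger\leq G'\quad\Longleftrightarrow\quad
 C^\dagger G'^{-1}C\leq G^{-1}.
 \label{eq:duality}
\end{equation}
Both sides state that \(G'^{-1/2}CG^{1/2}\) is a contraction.

\begin{lemma}[One-variable condition]
\label{lem:onevariable}
For \(\phi:I\to(0,\infty)\), the following are equivalent.
\begin{enumerate}
\item[(a)] \(\phi\) is operator concave.
\item[(b)] If \(A,B\) are Hermitian with spectra in \(I\), and a complex
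matrix \(C\) satisfies \(C(\Id\pm A)C^\dagger\leq\Id\pm B\) for both signs,
then \(C\phi(A)C^\dagger\leq\phi(B)\).
\item[(c)] \(\phi(u)=(1-u)f\bigl(\frac{1+u}{1-u}\bigr)\), with \(f\) positive
and operator monotone on \((0,\infty)\).
\item[(d)] \(1/\phi(u)=\int_{[-1,1]}(1-su)^{-1}d\mu(s)\), with \(\mu\) a
nonzero finite positive measure.
\end{enumerate}
For such a function, \(\phi(u)/(1+u)\) is nonincreasing, \(\phi(u)/(1-u)\) is
nondecreasing, and
\begin{equation}
 |\log\phi(u)-\log\phi(u')|\leq\frac{|u-u'|}{1-r}
 \qquad(|u|,|u'|\leq r<1).
 \label{eq:lipschitz}
\end{equation}
A positive function on \(I\setminus\{0\}\) that satisfies (b) for invertible
\(A,B\) extends continuously to a positive operator-concave function on \(I\).
\end{lemma}

\begin{proof}
(a)\(\Rightarrow\)(b).  Replacing \(C\) by \(tC\) and letting \(t\uparrow1\),
we may assume that the hypotheses are strict.  Then
\(\Delta=\Id-CC^\dagger>0\) and \(B=CAC^\dagger+\Delta^{1/2}Z\Delta^{1/2}\),
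with \(Z\) Hermitian and \(\|Z\|<1\).  Jensen's operator inequality
\cite{HansenPedersen2003} gives
\[
 \phi(B)\geq C\phi(A)C^\dagger+\Delta^{1/2}\phi(Z)\Delta^{1/2}
 \geq C\phi(A)C^\dagger.
\]

(b)\(\Rightarrow\)(a), including the punctured case.  Take scalars \(A=u\),
\(B=u'\), and \(|C|^2=\min\{\frac{1+u'}{1+u},\frac{1-u'}{1-u}\}\).  This gives
the two monotonicity statements and Eq.~\eqref{eq:lipschitz}, also when \(u\)
and \(u'\) have opposite signs.  Hence \(\phi\) has a continuous positive
extension through zero.  Next take \(A=A_1\oplus A_2\),
\(C=(\sqrt t\,\Id,\sqrt{1-t}\,\Id)\), and \(B=tA_1+(1-t)A_2\).  The hypotheses
hold with equality, and the conclusion is the concavity inequality.  If one
of the matrices is singular, add \(\varepsilon\Id\) to \(A_1\) and \(A_2\)
and let \(\varepsilon\to0\).

(b)\(\Rightarrow\)(c).  Define \(f\) by the formula.  For \(0<S\leq S'\), take
\[
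 A=(S-\Id)(S+\Id)^{-1},\quad B=(S'-\Id)(S'+\Id)^{-1},\quad
 C=(\Id+S')^{-1/2}(\Id+S)^{1/2}.
\]
Then \(C(\Id-A)C^\dagger=\Id-B\) and \(C(\Id+A)C^\dagger\leq\Id+B\).  The
conclusion of (b) is congruent to \(f(S)\leq f(S')\).

(c)\(\Rightarrow\)(d).  By L\"owner's theorem, every positive
operator-monotone function on \((0,\infty)\) has the form
\(\int_{[0,1]}t\,[\lambda+(1-\lambda)t]^{-1}dm(\lambda)\) with \(m\) finite
and positive \cite{KuboAndo1980,Bhatia1997}.  Applied to \(1/f(1/t)\), this
gives \(1/f(t)=\int(\lambda t+1-\lambda)^{-1}dm(\lambda)\).  Set
\(s=1-2\lambda\).

(d)\(\Rightarrow\)(b).  The hypotheses imply
\(C(\Id-sA)C^\dagger\leq\Id-sB\) for \(|s|\leq1\).  Apply
Eq.~\eqref{eq:duality}, integrate in \(s\), and apply
Eq.~\eqref{eq:duality} again.
\end{proof}

\subsection{The classification}

Let \(\HH\) be the cone of functions \(h:I^2\to(0,\infty)\) such that
\begin{equation}
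 h(u,v)=h(v,u)=h(-u,-v),\qquad
 h(\,\cdot\,,v)\text{ is operator concave for each }v\in I.
\end{equation}
These functions are jointly continuous by Eq.~\eqref{eq:lipschitz}.  For
Hermitian \(A,B\) with spectral projections \(\Pi^A_u,\Pi^B_v\), and a matrix
\(Z\) of matching size, set
\begin{equation}
 \|Z\|_{A,B}^2=\sum_{u,v}\frac{\|\Pi^A_uZ\,\Pi^B_v\|_F^2}{h(u,v)}
 =\sum_v\Tr\bigl[\Pi_v^BZ^\dagger h(A,v)^{-1}Z\,\Pi_v^B\bigr].
 \label{eq:norm}
\end{equation}

\begin{theorem}[Classification of Gaussian-monotone metrics]
\label{thm:classification}
The formula
\begin{equation}
 g_{h,\Sigma}(X)=\tfrac18\|\hat X\|^2_{U_\Sigma,U_\Sigma}
 \label{eq:gh}
\end{equation}
defines a bijection \(h\mapsto g_h\) from \(\HH\) onto the set of
Gaussian-monotone metrics.
\end{theorem}

\begin{proof}
Let \(h\in\HH\) and let \(K:U\to U'\) be an arrow.
Lemma~\ref{lem:onevariable}(b) and Eq.~\eqref{eq:duality} give
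\(K^\T h(U',v)^{-1}K\leq h(U,v)^{-1}\) for every \(v\).  Thus
\(\|KZ\|_{U',B}\leq\|Z\|_{U,B}\) for every \(B\).  Symmetry of \(h\) gives
\(\|Z^\dagger\|_{B,A}=\|Z\|_{A,B}\).  Consequently
\begin{equation}
 \|KXK^\T\|_{U',U'}\leq\|XK^\T\|_{U,U'}=\|KX^\dagger\|_{U',U}
 \leq\|X\|_{U,U},
 \label{eq:sufficiency}
\end{equation}
and \(g_h\) is Gaussian-monotone.

Conversely, let \(\gamma\) be a family as in Lemma~\ref{lem:whitening}.  We
construct its kernel in three steps.

\emph{Step 1: reduction to two modes.}
Let \(U=\bigoplus_ku_k\sigma\), with the \(u_k\) of either sign, and divide
\(X\) into \(2\times2\) blocks \(X_{k\ell}\).  For a set \(S\) of modes, the
coordinate inclusion and projection between
\(U_S=\bigoplus_{k\in S}u_k\sigma\) and \(U\) are arrows.  Hence \(\gamma_U\)
agrees with \(\gamma_{U_S}\) on matrices supported in \(S\times S\).
Moreover, compression to \(S\times S\) is an idempotent contraction, and so
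it is an orthogonal projection for \(\gamma_U\).  Taking \(S=\{k\}\) and
\(S=\{k,\ell\}\) shows that the block positions \(k\leq\ell\) are mutually
orthogonal.

For real \(2\times2\) matrices \(Z\), define
\[
 q_{u,v}(Z)=\tfrac12\gamma_{u\sigma\oplus v\sigma}
 \begin{pmatrix}0&Z\\Z^\T&0\end{pmatrix}.
\]
Exchanging the modes gives \(q_{v,u}(Z^\T)=q_{u,v}(Z)\).  The balanced beam
splitter
\(2^{-1/2}\left(\begin{smallmatrix}\Id&\Id\\\Id&-\Id\end{smallmatrix}\right)\)
fixes \(u\sigma\oplus u\sigma\) and sends
\(\left(\begin{smallmatrix}0&Z\\Z&0\end{smallmatrix}\right)\) to
\(Z\oplus(-Z)\).  Thus \(q_{u,u}(Z)=\gamma_{u\sigma}(Z)\) for symmetric \(Z\),
and
\begin{equation}
 \gamma_U(X)=\sum_{k,\ell}q_{u_k,u_\ell}(X_{k\ell}).
 \label{eq:blocks}
\end{equation}

\emph{Step 2: the kernel.}
Let \(e=(1,-i)^\T/\sqrt2\), so that \(\sigma e=e\) and
\(\sigma\bar e=-\bar e\).  The coordinates \(z_+=e^\dagger Ze\) and
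\(z_-=\bar e^\dagger Ze\) identify real \(2\times2\) matrices with
\(\mathbb C^2\).  Independent rotations of the two modes preserve \(q_{u,v}\)
and multiply \(z_+\) and \(z_-\) by independent phases.  Therefore
\(q_{u,v}\) is a positive combination of \(|z_+|^2\) and \(|z_-|^2\).  Define
\(h(u,v)\), for \(u,v\neq0\), by calling the first coefficient \(2/h(u,v)\).

The reflection \(\sigma_z=\diag(1,-1)\) reverses \(\sigma\) and exchanges
\(e\) with \(\bar e\).  Applied to the first mode, it exchanges \(z_+\) with
\(z_-\), so the second coefficient is \(2/h(-u,v)\).  Reflecting both modes,
or exchanging them, preserves \(|z_\pm|\).  This gives
\(h(-u,-v)=h(u,v)=h(v,u)\).  It follows that
\(q_{u,v}(Z)=\|Z\|^2_{u\sigma,v\sigma}\).  By Eq.~\eqref{eq:blocks} and
orthogonal invariance, \(\gamma_U(X)=\|X\|_{U,U}^2\) for every admissible
\(U\).

\emph{Step 3: operator concavity.}
Fix \(v\neq0\) and an arrow \(K:U\to U'\).  Add a spectator mode, so that
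\(K\oplus\Id_2\) is an arrow \(U\oplus v\sigma\to U'\oplus v\sigma\).  For a
real \(2N\times2\) matrix \(Z\), the vector \(z=Ze\) is an arbitrary element
of \(\mathbb C^{2N}\).  Since \(h(U,-v)=h(-U,v)=\overline{h(U,v)}\),
\[
 \gamma_{U\oplus v\sigma}\begin{pmatrix}0&Z\\Z^\T&0\end{pmatrix}
 =2z^\dagger h(U,v)^{-1}z+2\bar z^\dagger h(U,-v)^{-1}\bar z
 =4z^\dagger h(U,v)^{-1}z.
\]
The arrow sends \(z\) to \(Kz\).  Monotonicity and Eq.~\eqref{eq:duality}
therefore give
\begin{equation}
 K\,h(U,v)\,K^\T\leq h(U',v).
 \label{eq:spectator}
\end{equation}

Now let \(A,B,C\) satisfy the hypotheses of Lemma~\ref{lem:onevariable}(b),
with \(A\) and \(B\) invertible.  Put \(E=ee^\dagger\), so that \(E\) and
\(\bar E\) are complementary projections, and set
\[
 U=A\otimes E-\bar A\otimes\bar E,\qquad
 U'=B\otimes E-\bar B\otimes\bar E,\qquad
 K=C\otimes E+\bar C\otimes\bar E.
\]
Then \(U\) and \(U'\) are admissible, \(K\) is real, and
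\[
 K(\Id+U)K^\T=C(\Id+A)C^\dagger\otimes E
 +\overline{C(\Id-A)C^\dagger}\otimes\bar E\leq\Id+U'.
\]
So \(K\) is an arrow.  The \(E\) block of Eq.~\eqref{eq:spectator} reads
\(C\,h(A,v)\,C^\dagger\leq h(B,v)\).  By Lemma~\ref{lem:onevariable},
\(h(\,\cdot\,,v)\) extends to a positive operator-concave function on \(I\).

The bound \eqref{eq:lipschitz} is uniform in \(v\), and by symmetry it holds
in both variables.  Thus \(h\) extends to a positive continuous function on
\(I^2\).  The symmetries and operator concavity pass to the limit \(v\to0\),
so \(h\in\HH\).  Finally, Step~2 recovers \(h\) from the metric on a dense
set, which proves injectivity.
\end{proof}

Because \(h\) is symmetric and even, the map
\(Z\mapsto\sum h(u,v)\Pi_uZ\Pi_v\) preserves real symmetric matrices, where
the \(\Pi_u\) are the spectral projections of \(U_\Sigma\).  The cometric is
therefore linear in the kernel:
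\begin{equation}
 g^*_{h,\Sigma}(P)=8\sum_{u,v}h(u,v)\,\|\Pi_u\check P\,\Pi_v\|_F^2.
 \label{eq:cometric}
\end{equation}
At \(\Sigma=\bigoplus_k\nu_k\Id_2\) its spectrum is as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
block & weight & multiplicity\\
\midrule
\((k,k)\), scalar & \(2\hbar^2x_k^2\,h(u_k,u_k)\) & \(1\)\\
\((k,k)\), traceless & \(2\hbar^2x_k^2\,h(u_k,-u_k)\) & \(2\)\\
\(k<\ell\), commuting with \(J\) & \(2\hbar^2x_kx_\ell\,h(u_k,u_\ell)\) & \(2\)\\
\(k<\ell\), anticommuting with \(J\) & \(2\hbar^2x_kx_\ell\,h(u_k,-u_\ell)\) & \(2\)\\
\bottomrule
\end{tabular}
\end{center}
In particular, cometrics are ordered exactly as their kernels are.  The
kernel \(1\) gives \(\mathcal F^*\), the kernel \(1-uv\) gives \(\gB^*\), and
the term \(-uv\) is the Killing correction.

\begin{corollary}[Analyticity and classical limit]
\label{cor:analytic}
Every Gaussian-monotone metric is real analytic.  As
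\(\nu_{\min}/\hbar\to\infty\),
\begin{equation}
 \frac{g^*_{h,\Sigma}(P)}{\mathcal F^*_\Sigma(P)}
 =h(0,0)+O\!\left(\frac{\hbar^2}{\nu_{\min}^2}\right),
\end{equation}
uniformly in \(P\neq0\) and in the number of modes.
\end{corollary}

\begin{proof}
We use Bernstein's argument for separately analytic functions.  By
Lemma~\ref{lem:onevariable}(d), \(1/h(z,v)\) is holomorphic in \(|z|<1\) and
bounded by \([h(0,v)(1-|z|)]^{-1}\).  Fix \(r<1\) and an ellipse with foci
\(\pm r\) inside the unit disc.  The standard Chebyshev estimate
\cite[Thm.~8.1]{Trefethen2013} shows that the double Chebyshev coefficients
of \(1/h\) on \([-r,r]^2\) satisfy \(c_{mn}=O(\lambda^{-m})\), uniformly in
\(n\), for some \(\lambda>1\).  By symmetry,
\(c_{mn}=O(\lambda^{-(m+n)/2})\).  The series therefore converges on a
complex neighborhood of the square.  So \(h\) is analytic, and the
holomorphic functional calculus makes Eq.~\eqref{eq:gh} analytic in
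\(\Sigma\).  Evenness gives \(h(u,v)=h(0,0)+O(u^2+v^2)\), which we insert in
Eq.~\eqref{eq:cometric}.
\end{proof}

\section{The position of the Petz family}
\label{sec:petz}

Call a positive operator-monotone function \(f\) \emph{standard} if
\(f(1)=1\) and \(f(t)=tf(1/t)\).  We scale the associated Petz metric by
\(1/4\), so that \(f(t)=(1+t)/2\) gives \(\gB\).  The sector weights computed
by Kim \emph{et al.}\ \cite[Sec.~III]{Kim2023} say that its Gaussian
restriction has the kernel
\begin{equation}
 h_f(u,v)=(1-u)(1+v)\,f\!\left(\frac{(1+u)(1-v)}{(1-u)(1+v)}\right).
 \label{eq:petz-kernel}
\end{equation}
This belongs to \(\HH\) by Lemma~\ref{lem:onevariable}(c).

Call a Gaussian-monotone metric \emph{thermally normalized} if, on the
one-mode family \(\nu\Id_2\), it reproduces the Fisher information of photon
counting: \(4g(\partial_\nu\Sigma)=(\nu^2-\hbar^2/4)^{-1}\).  Equivalently,
\(h(u,u)=1-u^2\).  Every \(h_f\) has this property, but the converse fails.

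\begin{proposition}[Petz and non-Petz kernels]
\label{prop:nonpetz}
A kernel \(h\in\HH\) is a multiple of some \(h_f\) if and only if
\(h(\tanh s,\tanh t)\cosh s\cosh t\) depends only on \(s-t\).  For every
standard \(m\), the kernel
\begin{equation}
 h^{m}(u,v)=(1-v^2)\,m\!\left(\frac{1-u^2}{1-v^2}\right)
\end{equation}
belongs to \(\HH\) and is thermally normalized.  These kernels all give the
same one-mode metric, and \(h^m\) is a Petz kernel only for
\(m(t)=\sqrt t\).
\end{proposition}

\begin{proof}
For \(h_f\), the stated expression equals \(e^{t-s}f(e^{2(s-t)})\).
Conversely, normalize \(h(0,0)=1\) and obtain \(f\) from \(h(\,\cdot\,,0)\)
by Lemma~\ref{lem:onevariable}(c).  Since \(h(\,\cdot\,,0)\) is even, \(f\)
is standard.  The kernels \(h\) and \(h_f\) agree at \(t=0\), hence
everywhere.

The function \(m\) is operator monotone and operator concave, and \(1-u^2\)
is operator concave.  Thus \(h^m\in\HH\), and \(h^m(u,\pm u)=1-u^2\).  The
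equation \(h_f(u,-u)=1-u^2\) forces \(f(t)=\sqrt t\).  The corresponding
kernel \(\sqrt{(1-u^2)(1-v^2)}\) equals \(h^m\) only for \(m(t)=\sqrt t\).
\end{proof}

For example, \(m(t)=(1+t)/2\) gives \(h=1-(u^2+v^2)/2\), that is,
\begin{equation}
 g^*_\Sigma(P)=\mathcal F^*_\Sigma(P)
 +2\hbar^2\Tr\bigl(P\Sigma P\,\Om\Sigma^{-1}\Om\bigr).
\end{equation}
This metric contracts under every Gaussian channel and has the correct
thermal Fisher information, yet it is the restriction of no Petz metric.
One-mode data determine a Petz metric, but they do not determine a general
Gaussian-monotone metric.

\section{Uniqueness without the Petz hypothesis}
\label{sec:uniqueness}

For Bures, nevertheless, two one-mode numbers suffice.  Consider the
squeezing curve \(\Sigma(\zeta)=\nu\diag(e^{2\zeta},e^{-2\zeta})\) at
\(\zeta=0\), and define
\begin{equation}
 \Lambda(\nu)=g_{\nu\Id_2}(\partial_\zeta\Sigma)=\frac1{h(u,-u)},
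 \qquad u=\frac{\hbar}{2\nu}.
\end{equation}
One quarter of the Fisher--Rao metric assigns the value \(1\) to this
tangent.  The Fubini--Study metric assigns the value \(1/2\) to the squeezing
of the vacuum.  Bures has \(\Lambda=(1+u^2)^{-1}\) and joins these values.

\begin{lemma}[Two concavity estimates]
\label{lem:concavity}
Let \(w:I^2\to[0,\infty)\) be concave in each variable, with
\(w(-u,-v)=w(u,v)\).  Then \(w\leq2w(0,0)\).  For \(0<r<1\) and
\(|u|,|v|\leq r\),
\begin{equation}
 w(u,v)\geq\frac12\Bigl(1-\frac{uv}{r^2}\Bigr)w(r,-r)
 +\frac12\Bigl(1+\frac{uv}{r^2}\Bigr)w(r,r).
 \label{eq:corners}
\end{equation}
\end{lemma}

\begin{proof}
We have
\(w(u,v)\leq w(u,v)+w(u,-v)\leq2w(u,0)=w(u,0)+w(-u,0)\leq2w(0,0)\).
Concavity in each variable also places \(w\) above its bilinear interpolant
at the four points \((\pm r,\pm r)\).  That interpolant is the right side of
Eq.~\eqref{eq:corners}.
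\end{proof}

\begin{theorem}[Bures uniqueness from two limits]
\label{thm:endpoints}
For every Gaussian-monotone metric \(g\), the limits
\begin{equation}
 c=\lim_{\nu\to\infty}\frac1{\Lambda(\nu)},\qquad
 b=\lim_{\nu\downarrow\hbar/2}\frac1{2\Lambda(\nu)}
\end{equation}
exist, with \(c>0\) and \(0\leq b\leq c\).  At every faithful state of any
number of modes,
\begin{equation}
 b\,\gB^*\leq g^*\leq b\,\gB^*+2(c-b)\,\mathcal F^*.
 \label{eq:stability}
\end{equation}
The constant \(2\) is optimal.  In particular, \(g=\gB\) if and only if
\(\Lambda\) tends to the Fisher--Rao value \(1\) at high noise and to the
Fubini--Study value \(1/2\) at the vacuum.
\end{theorem}

\begin{proof}
Write \(g=g_h\).  Continuity gives \(c=h(0,0)>0\).  The monotonicity
statements of Lemma~\ref{lem:onevariable}, used once in each variable, show
that \(h(r,-r)/(1+r)^2\) is nonincreasing.  Hence
\(2b=\lim_{r\uparrow1}h(r,-r)\) exists and is finite.

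Apply Eq.~\eqref{eq:corners} to \(h\), discard the last term, and let
\(r\uparrow1\).  This gives \(h\geq b(1-uv)\).  Since \(1-uv\) is affine in
each variable, \(w=h-b(1-uv)\) again satisfies the hypotheses of
Lemma~\ref{lem:concavity}.  Therefore \(0\leq w\leq2w(0,0)=2(c-b)\), which is
Eq.~\eqref{eq:stability}.  The kernel \(b(1-uv)+(c-b)(1+uv)\) has the limits
\(b\) and \(c\), and its remainder \(w\) tends to \(2(c-b)\) as
\(u=v\to1\).  This proves optimality.
\end{proof}

\begin{remark}
For a Petz kernel, \(c=1\) and \(b=2f(0)\).  There the equality case is the
familiar fact that \(f(0)\leq1/2\), with equality only for Bures; the role of
\(f(0)\) at pure states is due to Petz and Sud\'ar \cite{PetzSudar1996}.
Theorem~\ref{thm:endpoints} assumes neither the Petz form nor thermal
normalization.  Both follow from \(b=c=1\), as does the Killing identity
\eqref{eq:killing}.
\end{remark}

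We next impose the state-independence condition of \cite{Kerskens2026a} in
the larger class.

\begin{theorem}[State-independent corrections]
\label{thm:pencil}
Let \(g\) be Gaussian-monotone.  The difference \(g^*-\mathcal F^*\) is
constant on \(\mathcal M_1\) if and only if, for every number of modes,
\begin{equation}
 g^*=\mathcal F^*+2\kappa\hbar^2\tau
 \label{eq:pencil}
\end{equation}
with one constant \(\kappa\in[-1,1]\).  Every such \(\kappa\) occurs.  Bures
is the only member whose radial cometric weight vanishes at the pure
boundary.
\end{theorem}

\begin{proof}
Both \(g^*\) and \(\mathcal F^*\) are symplectically covariant, so a constant
difference is an invariant form.  Every symplectically invariant symmetric
bilinear form on \(\Sym(2)\) is a multiple of \(\tau\)
\cite[Thm.~2.4]{Kerskens2026a}.  Hence \(h(r,\pm r)=1\mp\kappa r^2\) for some
real \(\kappa\), and \(h(0,0)=1\).  Equation~\eqref{eq:corners} now gives
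\(h\geq1-\kappa uv\).  The difference \(h-(1-\kappa uv)\) satisfies the
hypotheses of Lemma~\ref{lem:concavity} and vanishes at the origin, so it is
zero.  The function \(1-\kappa uv\) belongs to \(\HH\) exactly when
\(|\kappa|\leq1\).  Its radial weight is \(2\hbar^2(x^2-\kappa)\).
\end{proof}

Thermal normalization forces \(\kappa=1\), so the Petz uniqueness theorem
\cite[Thm.~3.2]{Kerskens2026a} is a special case.  The forms
\eqref{eq:pencil} with \(\kappa\geq0\) appear in \cite{Kerskens2026b} as an
auxiliary deformation, where their positivity is examined.
Theorem~\ref{thm:pencil} identifies the exact range in which they are
monotone and shows that there are no other state-independent corrections.

\section{Schur parametrization of thermally normalized metrics}
\label{sec:schur}

The generator \(\Om P\) moves the state along the tangent
\(X_P=\Om P\Sigma-\Sigma P\Om\).  Every thermally normalized cometric is
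obtained from Bures by subtracting a squared length of this tangent.

\begin{theorem}[Schur parametrization]
\label{thm:schur}
The formula
\begin{equation}
 g^*(P)=\gB^*(P)-16\hbar^2\,\tilde g(X_P)
 \label{eq:schur}
\end{equation}
is a bijection from the Gaussian-monotone metrics \(\tilde g\leq\gB\) onto
the thermally normalized Gaussian-monotone metrics \(g\neq\gB\).
\end{theorem}

\begin{proof}
Since \(\widehat{X_P}=\frac2{i\hbar}[U_\Sigma,\check P]\), the claim is that
\begin{equation}
 h(u,v)=1-uv-\frac{(u-v)^2}{\tilde h(u,v)}
 \label{eq:schur-kernel}
\end{equation}
is a bijection from the kernels \(\tilde h\in\HH\) with
\(\tilde h\geq1-uv\) onto the kernels \(h\in\HH\), other than \(1-uv\), with
\(h(u,u)=1-u^2\).

We use the representation of operator-convex functions on \(I\): they are
exactly the sums of an affine function and
\(\int_{[-1,1]}u^2(1-su)^{-1}d\mu(s)\), with \(\mu\) finite and positive
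\cite[Thm.~V.4.6]{Bhatia1997}.  Subtracting the tangent line at \(v\) turns
the integrand into \((u-v)^2(1-sv)^{-2}(1-su)^{-1}\).  Thus the
operator-convex functions that vanish at \(v\), together with their first
derivative, are exactly
\begin{equation}
 (u-v)^2\int_{[-1,1]}\frac{d\mu_v(s)}{1-su},
 \label{eq:remainder}
\end{equation}
with \(\mu_v\) finite and positive.

Let \(h\) be thermally normalized.  Differentiating \(h(u,u)=1-u^2\) and
using symmetry gives \(\partial_1h(v,v)=-v\).  So \(1-uv-h(u,v)\) has the
form \eqref{eq:remainder} for each \(v\).  Call the integral
\(\varrho(u,v)\).  It is symmetric and even off the diagonal, and hence on
the diagonal by continuity in \(u\).  If \(\varrho(u_0,v_0)=0\) at one point,
then \(\mu_{v_0}=0\).  Symmetry gives \(\varrho(v_0,v)=0\) for every \(v\),
so every \(\mu_v\) vanishes and \(h=1-uv\).  Otherwise
\(\tilde h=1/\varrho\) belongs to \(\HH\) by
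Lemma~\ref{lem:onevariable}(d).  Positivity of \(h\) gives
\[
 \tilde h(u,v)-(1-uv)>\frac{(u-v)^2}{1-uv}-(1-uv)
 =-\frac{(1-u^2)(1-v^2)}{1-uv}.
\]
The left side is concave in \(u\), and the right side tends to zero as
\(u\to\pm1\).  Hence \(\tilde h\geq1-uv\).

Conversely, let \(\tilde h\in\HH\) with \(\tilde h\geq1-uv\).  By
Lemma~\ref{lem:onevariable}(d) and Eq.~\eqref{eq:remainder}, the function
\eqref{eq:schur-kernel} is operator concave in \(u\).  It is symmetric, even,
and thermally normalized, and
\begin{equation}
 h(u,v)\geq\frac{(1-u^2)(1-v^2)}{1-uv}>0.
 \label{eq:harmonic}
\end{equation}
Finally, \(h\) determines \(\tilde h\) off the diagonal, hence everywhere.
\end{proof}

\begin{corollary}[Extremality and one-point rigidity]
\label{cor:rigidity}
Every thermally normalized Gaussian-monotone metric satisfies
\(\gB\leq g\leq g_{\rm H}\), where \(g_{\rm H}\) is the Petz metric of
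\(f(t)=2t/(1+t)\).  If \(g_\Sigma(X)=g_{{\rm B},\Sigma}(X)\) for one state
and one tangent with \(\Om\Sigma^{-1}X\neq X\Sigma^{-1}\Om\), then \(g=\gB\).
\end{corollary}

\begin{proof}
The lower bound in Eq.~\eqref{eq:harmonic} is the kernel of \(g_{\rm H}\).
If \(g\neq\gB\), Eq.~\eqref{eq:schur-kernel} gives \(h(u,v)<1-uv\) for all
\(u\neq v\).  The condition on \(X\) says that \([U_\Sigma,\hat X]\neq0\).
Some term with \(u\neq v\) then contributes to Eq.~\eqref{eq:norm}, so
\(g_\Sigma(X)>g_{{\rm B},\Sigma}(X)\).
\end{proof}

The upper and lower metrics are thus the same as in Petz's theorem, although
the class between them is larger.  Equation~\eqref{eq:schur-kernel} is a
two-variable relative of the correspondence between regular and nonregular
operator-monotone functions found by Gibilisco, Hansen, and Isola
\cite{Gibilisco2009}.

\section{Metrological bounds from non-Petz metrics}
\label{sec:metrology}

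Theorem~\ref{thm:schur} uses metrics below Bures.  Such metrics also bound
Gaussian measurements more tightly than the quantum Fisher information does.
A nonadaptive Gaussian measurement \(\mathsf M\) has outcome covariance
\(V=A\Sigma A^\T+N_{\mathsf M}>0\), where
\(N_{\mathsf M}\pm\frac{i\hbar}2A\Om A^\T\geq0\).  Its Fisher information is
\(I_{\mathsf M}(X)=\frac12\Tr[(V^{-1}AXA^\T)^2]\).

\begin{proposition}[Gaussian measurement bound]
For every \(h\in\HH\), one has \(I_{\mathsf M}(X)\leq4h(0,0)g_h(X)\).  If
\(X\) commutes with \(\Om\) in a Williamson frame and \(X\neq0\), then
\begin{equation}
 \frac{I_{\mathsf M}(X)}{F_Q(X)}\leq\frac{x_{\max}^2-1}{x_{\max}^2+1}.
 \label{eq:measurement}
\end{equation}
The same bound holds for joint Gaussian measurements on any number of copies.
\end{proposition}

\begin{proof}
The matrix \(K=V^{-1/2}A\Sigma^{1/2}\) satisfies Eq.~\eqref{eq:arrow} with
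\(U'=0\).  The proof of Eq.~\eqref{eq:sufficiency} does not use invertibility
of \(U'\), so
\[
 I_{\mathsf M}(X)=\tfrac12h(0,0)\|K\hat XK^\T\|_{0,0}^2\leq4h(0,0)g_h(X).
\]
Now take \(h=1+uv\).  For the stated tangents only terms with \(uv>0\) occur,
and in these \((1-uv)/(1+uv)\) is at most the right side of
Eq.~\eqref{eq:measurement}.  Taking copies does not change \(x_{\max}\).
\end{proof}

For the one-mode radial tangent, heterodyne detection attains the fraction
\((x-1)/(x+1)\) \cite{Kerskens2026a}, and homodyne detection attains
\((x^2-1)/(2x^2)\).  The bound is therefore asymptotically attained both at
high noise and at the vacuum.  We do not claim that it is optimal in between.
Direct optimizations of Gaussian measurements are given in
\cite{Cenni2022,Souza2026}.

\section{First moments, fermions, and scope}
\label{sec:scope}

For states with mean \(m\), a Gaussian channel also acts by
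\(m\mapsto Tm+d\), with \(d\) arbitrary.

\begin{proposition}[Displaced states]
The monotone metrics on all faithful bosonic Gaussian states are exactly
\begin{equation}
 g_{h,\Sigma}(X)+\tfrac14\,y^\T\phi(U_\Sigma)^{-1}y,\qquad
 y=\Sigma^{-1/2}\dot m,
\end{equation}
where \(h\in\HH\) and \(\phi\) is an arbitrary even, positive,
operator-concave function on \(I\).
\end{proposition}

\begin{proof}
Displacements remove any dependence on \(m\).  At \(m=0\), the channel
\(T=-\Id\), \(Y=0\) fixes \(X\) and reverses \(\dot m\), so the two parts are
orthogonal.  Each is monotone separately.  In the mean part, an arrow acts by
\(y\mapsto Ky\).  The compression argument of Step~1 makes the modes
orthogonal, and rotations and reflections make the weight on each mode an
even scalar function \(1/\phi(u_k)\).  The matrix \(\phi(U)\) is real, so
monotonicity is equivalent to \(K\phi(U)K^\T\leq\phi(U')\).  By the last part
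of Step~3 and Lemma~\ref{lem:onevariable}, this is equivalent to operator
concavity.
\end{proof}

By Lemma~\ref{lem:onevariable}(c), the mean part is always a multiple of a
Petz displacement block \cite{Kim2023}.  The additional freedom lies in the
covariance sector and in the independence of the two parts.  Conversions
between pure shift models are studied in \cite{YamaguchiTajima2026}.

A faithful fermionic Gaussian state is labeled by a real antisymmetric
\(2N\times2N\) matrix \(M\) with \(\|M\|<1\).  Its tangents are antisymmetric.
Gaussian channels act by \(M\mapsto TMT^\T+Y\), with \(T\) real, \(Y\) real
antisymmetric, and \(\Id-TT^\T+iY\geq0\) \cite{Bravyi2005}.

\begin{theorem}[Fermionic classification]
The formula \(g_M(X)=\frac18\|X\|^2_{iM,iM}\) is a bijection from \(\HH\)
onto the metrics on faithful fermionic Gaussian states that contract under
fermionic Gaussian channels.
\end{theorem}

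\begin{proof}
With \(U=iM\), the channel condition is exactly Eq.~\eqref{eq:arrow} for
\(K=T\), and zero eigenvalues are now allowed.
Equation~\eqref{eq:sufficiency} holds for all matrices \(X\), which proves
monotonicity.  For the converse, put \(\gamma_{iM}=8g_M\) and use
\(\left(\begin{smallmatrix}0&Z\\-Z^\T&0\end{smallmatrix}\right)\) in Steps~1
and~3.  For antisymmetric \(Z\), this matrix is
\(\left(\begin{smallmatrix}0&Z\\Z&0\end{smallmatrix}\right)\), so the
beam-splitter identity still holds.  The off-diagonal block is again an
arbitrary real matrix, and the extra sign does not affect a quadratic form.
All three steps therefore apply, now with \(u,v\in I\).
\end{proof}

Bosonic and fermionic monotone metrics are thus in canonical bijection.  The
kernel \(1-uv\) gives the fermionic Bures metric of \cite{Banchi2014}.

\subsection{Scope and outlook}

As in Petz's theorem, the classification concerns families defined for all
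system sizes.  We do not classify metrics on a single \(\mathcal M_N\),
although Appendix~\ref{app:fixed} shows that the uniqueness statement of
Theorem~\ref{thm:endpoints} holds there.  Pure states enter only through
limits, and measurement with feed-forward is not among the channels
considered.  The cone \(\HH\) is described by an integral representation in
each variable separately.  We have no joint representation, and we have not
determined all of its extreme rays.

\section{Conclusion}

Gaussian data processing admits exactly one metric for each positive,
symmetric, even, separately operator-concave kernel.  The Petz metrics form a
one-variable subfamily.  In the full class, a state-independent correction to
the Fisher cometric must be the Killing term with a coefficient in a fixed
interval.  The Fisher--Rao and Fubini--Study limits of a single squeezing
coefficient select Bures without any assumption on the correction, and any
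mismatch between those limits bounds the deviation from Bures on every
multimode state.

\appendix

\section{Uniqueness at a fixed number of modes}
\label{app:fixed}

\begin{proposition}
Fix \(N\geq1\).  Let \(g\) be given on \(\mathcal M_N\) only, and let it
contract under Gaussian channels from \(N\) modes to \(N\) modes.  Define
\(\Lambda(\nu)\) by squeezing the first mode of \(\nu\Id_{2N}\).  If
\(\Lambda\to1\) as \(\nu\to\infty\) and \(\Lambda\to1/2\) as
\(\nu\downarrow\hbar/2\), then \(g=\gB\) on \(\mathcal M_N\).
\end{proposition}

\begin{proof}
Define \(\gamma\) on \(N\) modes as in Lemma~\ref{lem:whitening}.  For fewer
modes, put \(\gamma_U(X)=\gamma_{U\oplus V}(X\oplus0)\).  This is independent
of \(V\), because \(\Id\oplus0\) is an arrow \(U\oplus V\to U\oplus V'\) for
all \(V,V'\).  Padding arrows with zeros shows that the family is monotone
among all systems with at most \(N\) modes.

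On one mode, rotation invariance gives the dual form
\[
 \gamma^*_{u\sigma}(P)=s(u)\Tr P^2-2d(u)\det P,\qquad
 |d|<s,\qquad s+d=1/\Lambda.
\]
Let \(0<w<u<1\) and \(\theta=w/u\).  The matrix \(K=\diag(1,\theta)\) is an
arrow \(u\sigma\to w\sigma\), so
\(\gamma^*_{u\sigma}(KPK)\leq\gamma^*_{w\sigma}(P)\).  For
\(P=\diag(p_1,p_2)\), this reads
\[
 [s(w)-s(u)]p_1^2-2[d(w)-\theta^2d(u)]p_1p_2
 +[s(w)-\theta^4s(u)]p_2^2\geq0.
\]
Hence \(s\) is nonincreasing and
\begin{equation}
 [d(w)-\theta^2d(u)]^2\leq[s(w)-s(u)]\,s(w).
 \label{eq:onemode}
\end{equation}
The arrow \(\sqrt{1-u}\,\Id_2:w\sigma\to u\sigma\) gives
\((1-u)^2s(w)\leq s(u)\), so \(s(0+)\) is finite.  Letting \(w\to0\) and then
\(u\to0\) in Eq.~\eqref{eq:onemode} shows that \(d(0+)=0\).  The high-noise
hypothesis gives \(s(0+)=1\).  The vacuum hypothesis and \(2s>s+d\) give
\(s(1-)\geq1\).  Thus \(s\equiv1\).  By Eq.~\eqref{eq:onemode},
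\(d(u)/u^2\) is constant, and the vacuum hypothesis makes \(d(u)=u^2\).  This
settles \(N=1\).

For \(N\geq2\), Steps~1 and~2 of Theorem~\ref{thm:classification} apply.
They give a symmetric even kernel \(h\) with \(h(u,\pm u)=1\mp u^2\).
Equation~\eqref{eq:spectator} holds for the one-mode arrow \(K\), since its
proof uses only one more mode.  For \(u,v>0\), write
\(h(\pm u,v)=\alpha(u,v)\pm\beta(u,v)\), with \(\alpha\) and \(\beta\)
symmetric.  The positive-semidefinite matrix
\(h(w\sigma,v)-Kh(u\sigma,v)K\) has first row
\[
 \bigl(\alpha(w,v)-\alpha(u,v),\ \ i[\beta(w,v)-\theta\beta(u,v)]\bigr).
\]
So \(\alpha\) is nonincreasing in each variable.  It equals \(1\) on the
diagonal, hence everywhere.  The first entry of the row then vanishes, and so
does the second.  Thus \(\beta(u,v)/u\) is independent of \(u\), and
\(\beta(v,v)=-v^2\) gives \(h=1-uv\).
\end{proof}

\end{document}
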